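\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lex}{\operatorname{lex}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Str}{\operatorname{Str}}

\title[The size and structure of sumsets]{The size and structure of sumsets via the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite set $A\subset\Z^d$, Granville, Shakan and Walker found explicit thresholds beyond which the sumset $NA$ has polynomial size and a predictable structure. We deduce both theorems, with smaller thresholds, from a single lemma, proved by rounding points on a line segment and applying the pigeonhole principle. The same deduction removes a geometric factor from a later structure bound of Granville, Smith and Walker.
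\end{abstract}
\maketitle

\section{Introduction}

Let $A\subset\Z^d$ be finite and non-empty, and for $N\geqslant 1$ write
\[
NA:=\{a_1+\cdots+a_N:\ a_i\in A\}.
\]
Both the size and the shape of $NA$ settle into a pattern as $N$ grows. This note gives a short proof that they do so by an explicit time, depending on $d$ and on
\[
\ell:=|A| \qquad\text{and}\qquad w=w(A):=\max_{a,a'\in A}\|a-a'\|_\infty .
\]
When $\ell=1$ the size and structure statements below hold trivially for every $N$, so we assume that $\ell\geqslant2$, and hence $w\geqslant 1$.

\subsection*{The size of $NA$}
Khovanskii \cite{Kh92} proved that $|NA|$ agrees with a polynomial in $N$ from some point $N_{\Kh}(A)$ onwards. We prove this in the following form.

\begin{Theorem}[Effective Khovanskii]\label{thm:size}
For every finite $A\subset\Z^d$ there is a polynomial $P_A\in\mathbb{Q}[X]$ of degree at most $d$ such that
\[
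|NA|=P_A(N)\quad\text{whenever}\quad N\geqslant \ell^{d+2}w^d .
\]
\end{Theorem}

The first threshold valid for all $A$ was $(2\ell w)^{(d+4)\ell}$, due to Granville, Shakan and Walker \cite[Theorem 1.1]{GSW23}. This exceeds $\ell^{d+2}w^d$, so Theorem~\ref{thm:size} contains their result. Examples of Curran and Goldmakher \cite{CG21} show that the exponent of $w$ in Theorem~\ref{thm:size} cannot be lowered; see \cite[Section 2]{GSW23}.

\subsection*{The structure of $NA$}
We keep the notation of \cite{GSW23}. Thus $H(A)$ is the convex hull of $A$, $NH(A)$ is its dilate by $N$, and $\ex(H(A))\subset A$ is its set of vertices. For finite $B\subset\Z^d$, the sets $\Lambda_B$, $C_B$ and $\mathcal P(B)$ consist of the linear combinations of elements of $B$ with coefficients in $\Z$, $\R_{\geqslant0}$ and $\Z_{\geqslant 0}$ respectively. The \emph{exceptional set} is
\[
\mathcal E(B):=(C_B\cap\Lambda_B)\setminus\mathcal P(B).
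\]
Fix any $a_0\in A$. If $x\in NA$, then $x\in NH(A)$ and $x\in a_0N+\Lambda_{A-A}$, and also $bN-x\in\mathcal P(b-A)$ for each $b\in A$. This proves the inclusion $\subset$ in
\begin{equation}\label{eq:structure}
NA=\big(NH(A)\cap(a_0N+\Lambda_{A-A})\big)\setminus\bigcup_{b\in\ex(H(A))}\big(bN-\mathcal E(b-A)\big).
\end{equation}
Equality holds from some point $N_{\Str}(A)$ onwards, as shown by Nathanson \cite{Na72} for $d=1$ and by Granville and Shakan \cite{GS20} in general.

\begin{Theorem}[Effective structure]\label{thm:structure}
For every finite $A\subset\Z^d$, the identity \eqref{eq:structure} holds whenever
\[
N\geqslant (d+1)\,\ell^{d+1}w^d .
\]
\end{Theorem}

The threshold in \cite[Theorem 1.3]{GSW23} is $(d\ell w)^{13d^6}$. Since $d+1\leqslant 2^d\leqslant\ell^d$, we have
\[
(d+1)\,\ell^{d+1}w^d\leqslant(\ell w)^{2d+1}\leqslant (d\ell w)^{13d^6},
\]
so that result is contained in Theorem~\ref{thm:structure}.

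Here is the idea. A point $x$ of the right-hand side of \eqref{eq:structure} has two imperfect representations as a combination of elements of $A$ with coefficients summing to $N$. In one the coefficients are non-negative reals, and the coefficient of some vertex $b$ is large. In the other they are integers, and only the coefficient of $b$ can be negative. We move the integer representation towards the real one, never overshooting in any coordinate, until the two are close. All its coefficients are then non-negative.

\subsection*{Comparison with earlier proofs}
The structure theorem is proved in \cite{GSW23} by induction on the dimension, using Siegel's lemma and estimates for intersections of cones, and the size theorem has a separate proof. Granville, Smith and Walker \cite{GSW25} gave much shorter arguments, the simplest that we know of. Following Sturmfels \cite[Chapter 4]{St96}, they decompose linear relations among the elements of $A$ into relations of minimal support, and bound these by determinants. For the size, this feeds into the inclusion--exclusion formula of Nathanson and Ruzsa \cite{NR02}. For the structure, further lemmas on the facets of $H(A)$ produce a representation with all but boundedly many summands on one facet.

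Our proofs of Theorems~\ref{thm:size} and~\ref{thm:structure} need no decomposition of relations, no determinants, no inclusion--exclusion and no facets. The only outside result used is Carath\'eodory's theorem.

The bounds in \cite{GSW25} are stated in terms of
\[
\Delta:=\max_{b_0,\dots,b_d\in A}|\det(b_1-b_0,\dots,b_d-b_0)|\leqslant d!\vol(H(A)).
\]
When $\Lambda_{A-A}=\Z^d$ they include
\begin{equation}\label{eq:GSW}
N_{\Kh}(A)\leqslant \ell^2\Delta-\ell+1
\qquad\text{and}\qquad
N_{\Str}(A)\leqslant(d+1)\,\kappa(A)\,(\ell-d-1)\Delta .
\end{equation}
Here $\kappa(A)$ is the greatest ratio of two non-zero distances from points of $A$ to the hyperplane of one facet of $H(A)$. It is at least $1$ and can be as large as $\Delta$. If we do allow determinants in our one lemma, then the same deductions give the following.

\begin{Theorem}[Determinant bounds]\label{thm:det}
If $A\subset\Z^d$ is finite, $A-A$ spans $\R^d$ and $\ell\geqslant d+2$, then
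\[
N_{\Kh}(A)\leqslant \ell(\ell-d-1)\Delta
\qquad\text{and}\qquad
N_{\Str}(A)\leqslant(d+1)(\ell-d-1)\Delta .
\]
\end{Theorem}

The first bound is only slightly smaller than that in \eqref{eq:GSW}. The second removes $\kappa(A)$, so for fixed $d$ and $\ell$ it is linear in $\vol(H(A))$ rather than quadratic. We do not recover the sharper results for simplices in \cite{CG21,GSW23}, nor a further structure bound in \cite{GSW25}, which can be better when few points of $A$ are vertices.

The techniques we use have precedents. Following a segment by lattice points and applying the pigeonhole principle is a known way to bound minimal solutions of linear Diophantine systems; see Pottier \cite{Po91}, and Eisenbrand and Weismantel \cite{EW20} for a relative based on the Steinitz lemma. Moving an integer solution towards a real one is the proximity argument of Cook, Gerards, Schrijver and Tardos \cite{CGST86}. Lexicographically least representations come from \cite{NR02}, and we count them by a standard device from the theory of monomial ideals (a Stanley decomposition). The choice of a vertex with a large coefficient is made in \cite{GSW23}. Our contribution is to observe that \eqref{eq:structure} is a proximity statement, and that one elementary lemma then gives both theorems.

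That lemma is proved in Section~\ref{sec:lemma}. Sections~\ref{sec:size} and~\ref{sec:structure}, which are independent of each other, deduce Theorems~\ref{thm:size} and~\ref{thm:structure}. Section~\ref{sec:det} is needed only for Theorem~\ref{thm:det}.

\section{A preparatory lemma}\label{sec:lemma}

Define a linear map $\pi:\R^A\to\R\times\R^d$ by
\[
\pi(z):=\Big(\sum_{a\in A}z_a,\ \sum_{a\in A}z_a\,a\Big).
\]
Thus $x\in NA$ if and only if $\pi(m)=(N,x)$ for some $m\in\Z_{\geqslant0}^A$. A \emph{relation} is a vector $z\in\R^A$ with $\pi(z)=0$, and it is an \emph{integer relation} if $z\in\Z^A$. We say that $q\in\R^A$ lies \emph{between} $p$ and $p'$ if
\[
\min(p_a,p'_a)\leqslant q_a\leqslant\max(p_a,p'_a)\quad\text{for all }a\in A.
\]
Put
\[
K:=\ell^{d+1}w^d .
\]

\begin{Lemma}[Long relations contain short ones]\label{lem:key}
If $z$ is a relation with $\|z\|_\infty\geqslant K$, then there is a non-zero integer relation $g$ between $0$ and $z$ with $\|g\|_\infty\leqslant K$.
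\end{Lemma}

\begin{proof}
Translating $A$ does not change its relations, so we may assume that $A\subset[0,w]^d$. Let $v:=z/\|z\|_\infty$. For $j=0,1,\dots,K$, form $u^{(j)}\in\Z^A$ by rounding each coordinate of $jv$ towards zero.

Take any $i<j$ and put $g:=u^{(j)}-u^{(i)}$. As $j$ increases, each coordinate $u^{(j)}_a$ moves monotonically from $0$ towards $Kv_a$ and never passes it. So $g$ lies between $0$ and $Kv$; in particular it lies between $0$ and $z$, and $\|g\|_\infty\leqslant K$. Also $g\neq0$, since $|g_a|=j-i$ when $|v_a|=1$. It therefore suffices to find $i<j$ with $\pi(u^{(i)})=\pi(u^{(j)})$.

In a given coordinate the rounding errors all lie in $(-1,0]$ or all lie in $[0,1)$. Hence $e:=(u^{(j)}-jv)-(u^{(i)}-iv)$ satisfies $\|e\|_\infty<1$. As $\pi(v)=0$, we have
\[
\pi(u^{(j)})-\pi(u^{(i)})=\pi(e)\in(-\ell,\ell)\times(-\ell w,\ell w)^d
\]
for all $i,j$. So among the $K+1$ integer points $\pi(u^{(0)}),\dots,\pi(u^{(K)})$ the first coordinate takes at most $\ell$ values, and each other coordinate takes at most $\ell w$ values. Since $\ell(\ell w)^d=K$, two of these points coincide.
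\end{proof}

In the next two sections we use only that $K$ is a positive integer for which Lemma~\ref{lem:key} holds.

\section{The Khovanskii polynomial: proof of Theorem \ref{thm:size}}\label{sec:size}

Fix an ordering of $A$, and let $<_{\lex}$ be the resulting lexicographic order on $\Z^A$, a total order that is invariant under translation. Call $m\in\Z_{\geqslant0}^A$ \emph{reduced} if it is the least of the finitely many vectors in $\Z_{\geqslant0}^A$ with image $\pi(m)$. Then $|NA|$ is the number of reduced $m$ with $\|m\|_1=N$. Let $\overline m$ be the vector with coordinates $\min(m_a,K)$.

\begin{Lemma}[Truncation]\label{lem:trunc}
A vector $m\in\Z_{\geqslant0}^A$ is reduced if and only if $\overline m$ is reduced.
\end{Lemma}

\begin{proof}
We claim that $m$ fails to be reduced exactly when
\begin{equation}\label{eq:witness}
\text{some integer relation $g>_{\lex}0$ has $g_a\leqslant\min(m_a,K)$ for all $a\in A$.}
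\end{equation}
This suffices, because \eqref{eq:witness} is the same condition for $m$ as for $\overline m$.

Given such a $g$, the vector $m-g$ shows that $m$ is not reduced. Conversely, suppose that $m$ is not reduced, and let $n\neq m$ be the reduced vector with $\pi(n)=\pi(m)$. There is a non-zero integer relation $g$ between $0$ and $m-n$ with $\|g\|_\infty\leqslant K$: take $g=m-n$ if $\|m-n\|_\infty<K$, and otherwise use Lemma~\ref{lem:key}. Both $n+g$ and $m-g$ lie between $n$ and $m$, so both are non-negative. The first fact gives $g>_{\lex}0$, as $n$ is reduced, and the second gives $g_a\leqslant m_a$ for all $a$. Thus \eqref{eq:witness} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Let $N\geqslant\ell K$. By Lemma~\ref{lem:trunc}, $|NA|$ counts the $m\in\Z_{\geqslant0}^A$ with $\|m\|_1=N$ for which $\overline m$ is reduced. Fix a reduced $u\in\{0,\dots,K\}^A$, so that $\|u\|_1\leqslant N$, and let $s(u)$ be the number of its coordinates equal to $K$. The vectors $m$ with $\overline m=u$ are obtained by adding arbitrary non-negative integers to these $s(u)$ coordinates. If $s(u)=0$ then the only such vector is $u$, which is not counted since $\|u\|_1<\ell K$. Therefore
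\[
|NA|=\sum_{\substack{u\in\{0,\dots,K\}^A\text{ reduced}\\ s(u)\geqslant1}}\binom{N-\|u\|_1+s(u)-1}{s(u)-1}.
\]
The range of summation does not depend on $N$, so this is a polynomial in $N$ with rational coefficients. Its degree is at most $d$ because $|NA|\leqslant(Nw+1)^d$.
\end{proof}

\section{Structure bounds: proof of Theorem \ref{thm:structure}}\label{sec:structure}

\begin{Lemma}[Proximity]\label{lem:prox}
Suppose that $m\in\Z^A$ and $y\in\R^A$ satisfy $\pi(m)=\pi(y)$. Then some $n\in\Z^A$ between $m$ and $y$ satisfies $\pi(n)=\pi(y)$ and $\|y-n\|_\infty<K$.
\end{Lemma}

\begin{proof}
The integer vectors between $m$ and $y$ with image $\pi(y)$ form a finite set containing $m$. Choose $n$ in this set with $\|y-n\|_1$ least. If $\|y-n\|_\infty\geqslant K$, then Lemma~\ref{lem:key} gives a non-zero integer relation $g$ between $0$ and $y-n$. Now $n+g$ lies between $n$ and $y$, so it belongs to the same set and is strictly closer to $y$, a contradiction.
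\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $N\geqslant(d+1)K$, and let $x$ lie in the right-hand side of \eqref{eq:structure}. We must show that $x\in NA$.

Carath\'eodory's theorem \cite[Chapter 7]{Sc86} states that every point of a polytope in $\R^d$ is a convex combination of at most $d+1$ of its vertices. Applying this to $x/N\in H(A)$, we obtain $y\in\R_{\geqslant0}^A$ and $b\in\ex(H(A))$ with
\[
\pi(y)=(N,x)\qquad\text{and}\qquad y_b\geqslant\frac N{d+1}\geqslant K .
\]

The point $bN-x=\sum_a y_a(b-a)$ lies in $C_{b-A}$. It also lies in $\Lambda_{A-A}=\Lambda_{b-A}$, because $x\in a_0N+\Lambda_{A-A}$. By hypothesis it is not in $\mathcal E(b-A)$, so it is in $\mathcal P(b-A)$; that is,
\[
bN-x=\sum_{a\neq b}m_a(b-a)\qquad\text{for some }m_a\in\Z_{\geqslant0}.
\]
Setting $m_b:=N-\sum_{a\neq b}m_a$, which may be negative, we get $m\in\Z^A$ with $\pi(m)=(N,x)$.

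Let $n$ be given by Lemma~\ref{lem:prox}. Then $n_a\geqslant\min(m_a,y_a)\geqslant0$ for $a\neq b$, while $n_b>y_b-K\geqslant0$. So $n\in\Z_{\geqslant0}^A$ and $\pi(n)=(N,x)$, which means that $x\in NA$.
\end{proof}

\section{Determinant bounds: proof of Theorem \ref{thm:det}}\label{sec:det}

Sections~\ref{sec:size} and~\ref{sec:structure} show that $N_{\Kh}(A)\leqslant\ell K$ and $N_{\Str}(A)\leqslant(d+1)K$ for any positive integer $K$ for which Lemma~\ref{lem:key} holds. Theorem~\ref{thm:det} therefore follows from the next lemma. Its proof is the classical argument found, in various forms, in \cite{CGST86,St96,GSW25}.

We need two standard facts \cite[Chapters 7 and 8]{Sc86}. Let $C$ be a cone containing no line, defined by finitely many homogeneous linear inequalities in a real vector space of dimension $r$. Then each point of $C$ is a sum of at most $r$ vectors lying on extreme rays of $C$. Moreover, on each extreme ray some $r-1$ linearly independent defining inequalities hold with equality.

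\begin{Lemma}[Short relations via determinants]
Suppose that $A-A$ spans $\R^d$ and that $r:=\ell-d-1\geqslant1$. Then Lemma~\ref{lem:key} holds with $K=r\Delta$.
\end{Lemma}

\begin{proof}
The matrix of $\pi$ has columns $(1,a)$ for $a\in A$. It has rank $d+1$, so $\dim\ker\pi=r$, and its maximal minors are at most $\Delta$ in absolute value. Given a relation $z$ with $\|z\|_\infty\geqslant r\Delta$, let $C$ be the intersection of $\ker\pi$ with a closed orthant of $\R^A$ containing $z$.

Each extreme ray of $C$ spans a line obtained from $\ker\pi$ by setting $r-1$ coordinates to zero. In the other $d+2$ coordinates this line is the kernel of a $(d+1)$-by-$(d+2)$ submatrix, which must have rank $d+1$. By Cramer's rule, the ray is generated by an integer vector whose non-zero entries are maximal minors up to sign. Hence
\[
z=\lambda_1g^{(1)}+\cdots+\lambda_tg^{(t)}
\]
with $t\leqslant r$, each $\lambda_j>0$, and each $g^{(j)}\in C$ a non-zero integer relation with $\|g^{(j)}\|_\infty\leqslant\Delta$. As $\|z\|_\infty\geqslant r\Delta$, some $\lambda_j$ is at least $1$. All the summands lie in the same orthant, so this $g^{(j)}$ lies between $0$ and $z$.
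\end{proof}

\end{document}
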